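# Reliability set estimation: finite-sample false-inclusion control at every level, and its minimax price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Liu and Yu calibrate a working model to estimate the set where a success probability exceeds a target. Their finite-sample control of the false-inclusion risk does not reach small levels. Their guarantee at small levels is asymptotic, and it requires the model to rank all safe inputs ahead of all unsafe ones. We give a first-passage rule that controls this risk for every sample size, level and working model, provided the true unsafe set lies in a user-chosen class. Under their conditions, its expected risk lies between $\alpha-O(1/n)$ and $\alpha$. We characterise the estimators that are valid with no structural assumption. We also determine, up to universal constants, the minimax error of threshold calibration subject to false-inclusion control, and attain it without knowledge of the margin.

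## 1. Problem and results

Let $(X_i,Y_i)_{i\le n}$ be i.i.d., with $X\sim\mu$ on $\mathcal X\subseteq\mathbb R^d$, $Y\in\{0,1\}$ and $\eta(x)=P(Y=1\mid X=x)$. Fix $p\in(0,1)$ and put
$$N=n+1,\qquad v=p(1-p),\qquad G=\{\eta\ge p\},\qquad U=\{\eta<p\}.$$
Following Dette, Liu and Yu [1], the false-inclusion risk and the total risk of a set $A$ are
$$R_1(A)=\int_A(p-\eta)_+\,d\mu,\qquad R(A)=\int_{A\triangle G}|\eta-p|\,d\mu .$$
An estimator $\tilde A$ is **$\alpha$-valid** if $\mathbb E R_1(\tilde A)\le\alpha$.

A fixed working model $\pi$ gives the score $s=1-\pi$. We assume that $s(X)$ has no atoms; otherwise, break ties by independent uniform variables. We write $\log_+x=\max(\log x,0)$. Two conditions will be used where stated.

- **(SC)** *Single crossing.* For some $\lambda^*$, we have $\eta\ge p$ a.e. on $\{s\le\lambda^*\}$ and $\eta\le p$ a.e. on $\{s>\lambda^*\}$.
- **(M$_b$)** *Margin.* $|\eta-p|\ge b>0$ a.e.

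In [1], $\mu$ is uniform on $[0,1]^d$. Condition 1 there is (M$_b$). Conditions 2–3 imply (SC). They also require $\eta$ to be a function of $s$, and impose bounds on the density of $s(X)$.

### Previous results

For this risk, the best results we know are those of [1].

1. **Volume rate** ([1, Theorem 2]). Under Conditions 1–3, the empirical risk minimiser has volume error $O_P(1/n)$. It comes with no finite-sample control of $R_1$.
2. **Finite-sample control** ([1, Theorems 3–4]). A conformal rule is $\alpha$-valid under an almost-sure feasibility assumption, and it is tight for a surrogate loss. If a failure is possible below the rule's starting threshold, that assumption forces $\alpha\ge(n+3)/(n+1)$, since all $n$ losses can then equal 1. As the authors note, the rule is also asymptotically empty when $\alpha<P(X\in G,Y=0)+(1-p)\mu(U)$. This floor is about $0.094$ in their piecewise constant example with $p=0.9$, where the desired level is $0.01$.
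3. **Asymptotic control** ([1, Theorem 5]). Under Conditions 1–3, a second rule satisfies $\limsup_n\mathbb ER_1\le\alpha$.

General conformal risk control treats observable losses, whereas $(p-\eta)_+$ is not observable. It is exact for monotone losses [2]; see [6, 7] for extensions and refinements. For non-monotone losses, the 2026 results pay a stability term [3, 5] or a term of order $\sqrt{\log m/n}$ on a grid of size $m$ [4].

Subgroup selection [8, 9] controls the stricter error $P(\tilde A\not\subseteq G)$ for smooth or monotone $\eta$, with power optimal up to polylogarithmic factors. Without a constraint on $R_1$, fast rates under margin conditions are classical [10, 11].

### What is new

- **Theorem 1** gives $\mathbb ER_1\le\alpha$ for all $n$, all $\alpha>0$ and every working model, provided $U$ lies in a chosen class $\mathcal C$. It needs no margin, smoothness or entropy condition. One special case gives the guarantee of [1, Theorem 5] at every $n$, under (SC) alone.
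- **Theorem 2** proves tightness for $R_1$ itself. The unused risk budget is $O(1/n)$ under the conditions of [1]. For an arbitrarily misspecified model it is $O(V\log n/n)$, under (M$_b$), when $\mathcal C$ has VC dimension $V$.
- **Theorem 3** characterises validity with no assumptions. It shows that some structure is needed to recover $G$ at small $\alpha$.
- **Theorems 4 and 5** give one estimator that is both $\alpha$-valid and minimax rate optimal among $\alpha$-valid estimators. Under (SC) and (M$_b$), the optimal expected volume error has order
$$\frac{p(1-p)}{nb^2}\Big(1+\log_+\frac{p(1-p)}{n\alpha b}\Big).$$
This replaces the $O_P(1/n)$ of [1, Theorem 2] by matching non-asymptotic bounds. The same estimator has optimal total risk for every Tsybakov exponent.

We use two standard facts repeatedly. *Ville's inequality:* a nonnegative supermartingale starting at 1 ever reaches $y>0$ with probability at most $1/y$. *Hoeffding's lemma:* if $\xi$ lies in an interval of length 1, then $\log\mathbb Ee^{\theta\xi}\le\theta\mathbb E\xi+\theta^2/8$.

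## 2. Control at every level, for any working model

Fix a nonempty class $\mathcal C$ of candidate unsafe sets, such as half-spaces, lower sets or complements of convex sets. We assume that the maxima and counts over $\mathcal C$ used below are measurable.

**Rule A.** Sort the sample by increasing score. Put $Q_0=0$ and
$$Q_k=\max_{C\in\mathcal C}\sum_{i\le k}(p-Y_{(i)})\mathbf 1_C(X_{(i)}),\qquad h=N\alpha-p .$$
If $h<0$, output $\hat A=\emptyset$. Otherwise, let $T$ be the first $k\le n$ with $Q_k>h$, and output $\hat A=\{s\le s(X_{(T)})\}$. If there is no such $k$, set $T=N$ and $\hat A=\mathcal X$.

**Theorem 1.** For every distribution, score, $n$ and $\alpha>0$,
$$\mathbb ER_1(\hat A)\le\alpha+\inf_{C\in\mathcal C}\int_{C\triangle U}|\eta-p|\,d\mu .$$
In particular, $\hat A$ is $\alpha$-valid whenever $U\in\mathcal C$ up to a null set.

Two choices of $\mathcal C$ are especially simple.

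- For $\mathcal C_s=\{\{s>\lambda\}:\lambda\in[-\infty,\infty]\}$, the infimum vanishes under (SC). Here $Q_k=(Q_{k-1}+p-Y_{(k)})_+$ is Page's CUSUM statistic [13].
- For the class of all measurable sets, the infimum always vanishes, and $Q_k$ is $p$ times the number of failures so far. This extreme case is ordinary conformal risk control [2] for the loss $p(1-Y)\mathbf 1\{X\in A\}$.

The proof turns the exchangeability argument of [2] into an identity. Add an independent observation $(X_N,Y_N)$ and sort all $N$ points. Let $\tau$ be the first $k\le N$ with $Q_k>h$ in this enlarged sample, with $\tau=N$ if there is none.

**Lemma 1.** If $h\ge0$, then for every bounded measurable $f$,
$$N\,\mathbb E\big[f(X_N,Y_N)\mathbf 1\{X_N\in\hat A\}\big]=\mathbb E\sum_{k\le\tau}f(X_{(k)},Y_{(k)}),$$
where the right side refers to the enlarged sample.

*Proof.* Let $K$ be the rank of $s(X_N)$ among all $N$ scores. The original and enlarged sorted samples agree in their first $K-1$ positions. Hence, almost surely,
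$$X_N\in\hat A\iff T\ge K\iff Q_j\le h\text{ for all }j<K\iff\tau\ge K. \tag{1}$$
The enlarged sorted sample and $\tau$ are invariant under permutations of the $N$ observations. Average over which observation is labelled $N$. ∎

*Proof of Theorem 1.* The case $h<0$ is trivial. Otherwise $Q_{\tau-1}\le h$, and $Q_k\le Q_{k-1}+p$ for all $k$. So $Q_\tau\le N\alpha$.

For $C\in\mathcal C$, apply Lemma 1 to $f(x,y)=(p-y)\mathbf 1_C(x)$:
$$N\,\mathbb E\int_{\hat A\cap C}(p-\eta)\,d\mu=\mathbb E\sum_{k\le\tau}(p-Y_{(k)})\mathbf 1_C(X_{(k)})\le\mathbb EQ_\tau\le N\alpha .$$
The result follows from $(p-\eta)_+=(p-\eta)\mathbf 1_C+|\eta-p|\mathbf 1_{C\triangle U}$. ∎

**Remark 1 (refitting).** Theorem 1 remains true if the model is refitted on the revealed calibration points, an idea used for a different guarantee in [14]. Keep $\mathcal C$ fixed. At step $k$, fit an atomless score $s_k$ to the $k-1$ pairs already revealed. Reveal the remaining point with the smallest $s_k$, and call that value $\lambda_k$, with $\lambda_N=\infty$. Output $\bigcup_{k\le T}\{s_k\le\lambda_k\}$.

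To prove this, let $K$ be the step at which the enlarged run reveals $X_N$. The two runs agree before step $K$. Also $s_k(X_N)>\lambda_k$ for $k<K$, and $s_K(X_N)<\lambda_K$. So (1) holds, and the rest of the proof is unchanged.

**Remark 2 (comparison with the rules of [1]).** For every $\mathcal C$, Rule A contains the set selected in [1, Theorem 3]. Indeed, any threshold $\lambda$ that is feasible there has at most $N\alpha-2$ failures in $\{s\le\lambda\}$. Up to that threshold, $Q_k\le p(N\alpha-2)\le h$.

The rule of [1, Theorem 5] is not valid in finite samples, even under Conditions 1–3. Take $s(x)=x$ on $[0,1]$ and $\alpha=n^{-3/4}$. Let $\eta=p+n^{-1/2}$ on $[0,\frac12]$ and $\eta=p-n^{-1/2}$ elsewhere. That rule's threshold is at least a minimiser of
$$\lambda\mapsto n^{-1/2}\sum_i(p-Y_i)\mathbf 1\{X_i\le\lambda\}.$$
This process converges weakly to $\sqrt v\,B(\lambda)+|\lambda-\frac12|-\frac12$, where $B$ is Brownian motion. So the threshold exceeds $3/4$ with probability bounded away from zero. Thus $\mathbb ER_1\ge cn^{-1/2}$ for some $c>0$ and all large $n$, and $\mathbb ER_1/\alpha\to\infty$.

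### Tightness

A larger class inflates $Q_k$ and makes the rule stop earlier. The next theorem bounds this cost. Let $\Pi$ be the expected number of distinct subsets that $\mathcal C$ cuts from $\{X_1,\dots,X_N\}$. By Sauer's lemma, $\Pi\le(N+1)^V$ if $\mathcal C$ has VC dimension $V$.

**Theorem 2.** Suppose that $U\in\mathcal C$ up to a null set, $h\ge0$, and $\rho:=R_1(\mathcal X)>\alpha$. Then
$$\alpha-\frac1N\Big(p+\frac1{16(\rho-\alpha)}+\Gamma\Big)\le\mathbb ER_1(\hat A)\le\alpha ,$$
where one may take

- (a) $\Gamma=\sqrt{N(1+\log\Pi)/2}$, in general;
- (b) $\Gamma=(1+\log\Pi)/(8b)$, under (M$_b$);
- (c) $\Gamma=(1+\log2)/(8b)+h(N+1)e^{-8bh}$, under (M$_b$) and (SC), with $\mathcal C=\mathcal C_s$.

For fixed $\alpha$ and $b$, the quantity in (c) is bounded in $n$.

*Proof.* The upper bound is Theorem 1. For the lower bound, work in the enlarged sample and put
$$M_k=\sum_{i\le k}(p-Y_{(i)})\mathbf 1_U(X_{(i)}),\qquad D=Q_\tau-M_\tau\ge0 .$$
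Lemma 1 gives $N\,\mathbb ER_1(\hat A)=\mathbb EM_\tau$. Either $Q_\tau>h$ or $\tau=N$, so
$$M_\tau\ge h-D-(h-M_N)_+ . \tag{2}$$
We have $\mathbb EM_N=N\rho$, $\operatorname{Var}M_N\le N/4$ and $N\rho-h\ge N(\rho-\alpha)$. The inequality $(x-a)_+\le x^2/(4a)$, for $a>0$, gives
$$\mathbb E(h-M_N)_+\le\frac1{16(\rho-\alpha)} .$$

It remains to bound $D$. Condition on the $X_i$. For fixed $C$, the variables
$$\xi_i^C=(p-Y_{(i)})(\mathbf 1_C-\mathbf 1_U)(X_{(i)})$$
are independent. If $X_{(i)}\notin C\triangle U$, then $\xi_i^C=0$. Otherwise $\xi_i^C$ lies in an interval of length 1 and has mean $-|\eta(X_{(i)})-p|$.

Apply Hoeffding's lemma with $\theta=4x/N$ in general, and with $\theta=8b$ under (M$_b$). Ville's inequality then gives, for $x\ge0$,
$$P\Big(\max_k\sum_{i\le k}\xi_i^C>x\;\Big|\;X_1,\dots,X_N\Big)\le
\begin{cases}e^{-2x^2/N}&\text{always},\\ e^{-8bx}&\text{under (M}_b).\end{cases} \tag{3}$$
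Since $D=\max_C\sum_{i\le\tau}\xi_i^C$, a union bound shows that $P(D>x)$ is at most $\Pi$ times the right side. Now $\int_0^\infty\min(1,\Pi e^{-u})\,du=1+\log\Pi$. Hence $\mathbb ED^2\le N(1+\log\Pi)/2$ in general, and $\mathbb ED\le(1+\log\Pi)/(8b)$ under (M$_b$). This proves (a) and (b).

For (c), let $m$ be the number of points with $s\le\lambda^*$. On $\{\tau\ge m\}$,
$$D\le D':=\max\Big\{\max_{0\le j\le m}\sum_{j<i\le m}(p-Y_{(i)}),\ \max_{m\le j\le N}\sum_{m<i\le j}(Y_{(i)}-p)\Big\}.$$
These are two walks running outward from $m$, each with increments of mean at most $-b$. As in (3), $P(D'>x)\le2e^{-8bx}$. So $\mathbb ED'\le(1+\log2)/(8b)$.

On $\{\tau<m\}$ we have $M_\tau=0$ and $D>h$. This event therefore has probability at most $\Pi e^{-8bh}=(N+1)e^{-8bh}$. Together with (2),
$$M_\tau\ge h-D'-(h-M_N)_+-h\mathbf 1\{\tau<m\}.$$
Taking expectations proves (c). ∎

## 3. Validity without structure

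The proof of the next result adapts Barber's random-labelling argument [12].

**Theorem 3.** Let $\mu$ be uniform on $[0,1]^d$. A possibly randomised estimator $\tilde A$ is $\alpha$-valid for every $\eta$ if and only if
$$p\,\mathbb E\int_{\tilde A}(1-\eta)\,d\mu\le\alpha\qquad\text{for every }\eta. \tag{4}$$
For Rule A with all measurable sets, the left side equals
$$\frac pN\,\mathbb E\min\{\lfloor N\alpha/p\rfloor,F\},\qquad F\sim\mathrm{Bin}(N,P(Y=0)).$$

*Proof.* Sufficiency follows from $(p-\eta)_+\le p(1-\eta)$.

For necessity, fix $\eta$. Partition the cube into $J$ equal dyadic cells, and let $\eta_J$ be the cellwise average of $\eta$. Draw a random function $\omega$ that is constant on cells, with independent Bernoulli values whose means are given by $\eta_J$.

Since $\omega\in\{0,1\}$, we have $(p-\omega)_+=p(1-\omega)$. Validity at the regression function $\omega$ therefore says
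$$p\,P_\omega(X_N\in\tilde A,\ Y_N=0)\le\alpha .$$
Average this over $\omega$. When $X_1,\dots,X_N$ lie in distinct cells, their labels under the mixture are conditionally independent with means $\eta_J(X_i)$. So the mixture law of the $N$ observations is within total variation distance $N^2/J+N\|\eta_J-\eta\|_1$ of their law under $\eta$. Letting $J\to\infty$ gives (4).

For the last claim, $Q_k>h$ exactly when the number of failures has reached $\lfloor N\alpha/p\rfloor$. If $h\ge0$, apply Lemma 1 with $f=p(1-y)$. If $h<0$, both sides are zero. ∎

For example, suppose $\eta\le1-c$ on $G$, with $c>0$. Then every estimator that is valid without assumptions has $\mathbb E\mu(\tilde A\cap G)\le\alpha/(pc)$, however large $n$ is. A restriction such as $U\in\mathcal C$ or (SC) is therefore needed to recover $G$ at small levels.

## 4. Optimal estimation under the risk constraint

Rule A spends the risk budget to certify a large set. We now minimise estimation error subject to the same budget.

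**Rule B.** For $\theta\in\Theta=\{\frac12,\frac14,\dots\}$ and $0\le k\le n$, put
$$W_k^\theta=\prod_{i\le k}\big(1+\theta(Y_{(i)}-p)\big),\qquad\beta_\theta=2\log_+\frac5{N\alpha\theta},$$
$$k_\theta=\min\Big\{k:W_k^\theta\ge e^{-\beta_\theta}\max_jW_j^\theta\Big\},\qquad\hat k=\max_{\theta\in\Theta}k_\theta .$$
Output $\hat B=\{s\le s(X_{(\hat k)})\}$, with $\hat B=\emptyset$ if $\hat k=0$.

Only finitely many $\theta$ matter, because $k_\theta=0$ once $n\theta\le\beta_\theta$. The products are betting processes as in [15]. Each $k_\theta$ is the left end of a likelihood-ratio set for a change point, as in [16]. Supermartingales run outward from a boundary also appear in [9].

**Theorem 4.** Assume (SC). For all $n$ and $\alpha>0$, the estimator $\hat B$ is $\alpha$-valid. For every $t\in(0,2v]$,
$$\mathbb ER(\hat B)\le\frac{4v}{Nt}\Big(7+6\log_+\frac{20v}{N\alpha t}\Big)+3t\,\mu(|\eta-p|<t). \tag{5}$$
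If (M$_b$) also holds, with $b\le2v$, then
$$\mathbb E\mu(\hat B\triangle G)\le\frac{4v}{Nb^2}\Big(7+6\log_+\frac{20v}{N\alpha b}\Big). \tag{6}$$

The restriction $b\le2v$ is automatic when $G$ and $U$ both have positive measure.

**Lemma 2.** Let $\xi_1,\dots,\xi_r$ be independent, with $\log\mathbb Ee^{\xi_l}\le-ag_l+c_l$, where $a>0$, $g_l\in[0,1]$ and $c_l\ge0$. Put $c=\sum_lc_l$. For $x\in\mathbb R$, let
$$E_i=\Big\{\sum_{l\le j,\ l\ne i}\xi_l\ge x\ \text{ for some }j\ge i\Big\}.$$
Then
$$\sum_ig_iP(E_i)\le\begin{cases}e^{c-x}(1+1/a),&x\ge c,\\ 1+(1+c-x)/a,&x\le c.\end{cases}$$

*Proof.* Put $u_i=\sum_{l\le i}g_l$ and $f(u)=\min(1,e^{c-x-au})$. The process
$$j\mapsto\exp\sum_{l\le j,\ l\ne i}(\xi_l+ag_l-c_l)$$
is a nonnegative supermartingale starting at 1. On $E_i$ it reaches $e^{x+au_{i-1}-c}$. By Ville's inequality, $P(E_i)\le f(u_{i-1})$.

Since $f$ is nonincreasing and $g_i\le1$,
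$$g_if(u_{i-1})\le\int_{u_{i-1}}^{u_i}f+f(u_{i-1})-f(u_i).$$
The sum over $i$ is at most $f(0)+\int_0^\infty f$, which is the stated bound. ∎

*Proof of Theorem 4.*

**Step 1: leave one out.** Draw $N$ observations, sort them by score, and condition on their covariates. Let $m$ be the number with $s\le\lambda^*$. Put $Z_i=Y_{(i)}-p$ and $g_i=|\eta(X_{(i)})-p|$. The $Z_i$ are independent, with mean $g_i$ for $i\le m$ and mean $-g_i$ for $i>m$.

A superscript $-i$ denotes Rule B applied to the $n$ points other than the $i$th. The omitted point is included exactly when $\hat k^{-i}\ge i$. By exchangeability,
$$N\,\mathbb ER_1(\hat B)=\mathbb E\sum_{i>m}g_i\mathbf 1\{\hat k^{-i}\ge i\},$$
$$N\,\mathbb E\big[R(\hat B)-R_1(\hat B)\big]=\mathbb E\sum_{i\le m}g_i\mathbf 1\{\hat k^{-i}<i\}.$$

Suppose $i>m$ and $k_\theta^{-i}\ge i$. In the reduced sample, $W_m^\theta<e^{-\beta_\theta}\max_jW_j^\theta$, and every maximiser is at least $i$. In the original indexing, this gives
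$$\sum_{m<l\le j,\ l\ne i}\log(1+\theta Z_l)>\beta_\theta\quad\text{for some }j\ge i. \tag{7}$$

Suppose instead $i\le m$ and $k_\theta^{-i}<i$. In the reduced sample, $W^\theta_{m-1}\le e^{\beta_\theta}W^\theta_{k_\theta^{-i}}$. Thus
$$\sum_{j\le l\le m,\ l\ne i}-\log(1+\theta Z_l)\ge-\beta_\theta\quad\text{for some }j\le i. \tag{8}$$

**Step 2: validity.** For $l>m$, we have $\mathbb E(1+\theta Z_l)\le e^{-\theta g_l}$. Apply Lemma 2 to (7), with $a=\theta$, $c=0$ and $x=\beta_\theta$. Then take a union bound over $\theta$. With $y_\theta=N\alpha\theta/5$, we have $e^{-\beta_\theta}=\min(1,y_\theta^2)$, and so
$$N\,\mathbb ER_1(\hat B)\le\sum_{\theta\in\Theta}\frac{3e^{-\beta_\theta}}{2\theta}=\frac{3N\alpha}{10}\sum_{\theta\in\Theta}\min(y_\theta,y_\theta^{-1}).$$
Extend $(y_\theta)$ to a two-sided geometric sequence of ratio 2, and let $y$ be its term in $(\frac12,1]$. The last sum is at most $2y+1/y\le3$. Hence $\hat B$ is $\alpha$-valid.

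**Step 3: two moment bounds.** Fix $\theta\in\Theta$ and put $c_l=2\theta^2v\,\mathbf 1\{g_l<2\theta v\}$.

For $l>m$, use $\mathbb EZ_l^2=v+(1-2p)\mathbb EZ_l\le v+g_l$, together with $e^u\le1+u+\frac23u^2$ for $|u|\le\frac12$. This gives
$$\log\mathbb Ee^{\theta Z_l}\le-\tfrac23\theta g_l+\tfrac23\theta^2v\le-\tfrac13\theta g_l+c_l. \tag{9}$$

For $l\le m$, direct calculation gives
$$\mathbb E\frac1{1+\theta Z_l}=1-\frac{\theta(g_l-\theta v)}H,\qquad H=(1+\theta(1-p))(1-\theta p)\in[\tfrac12,\tfrac32].$$
If $g_l\ge2\theta v$, then $(g_l-\theta v)/H\ge g_l/3$. Otherwise, use $g_l/H\ge g_l/3$ and $\theta v/H\le2\theta v$. In both cases,
$$\log\mathbb Ee^{-\log(1+\theta Z_l)}\le-\tfrac13\theta g_l+c_l. \tag{10}$$

**Step 4: total risk.** Suppose $i>m$ and $\hat k^{-i}\ge i$. Then (7) holds for some $\theta'\in\Theta$. Since $\log(1+u)\le u$ and $\beta_{\theta'}\ge0$, the sum of the $Z_l$ over the same indices is positive. Apply Lemma 2 with $\xi_l=\theta Z_l$ and $x=0$, using (9). The conditional expectation of the false-inclusion sum in Step 1 is at most
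$$1+\frac3\theta\Big(1+\sum_{l>m}c_l\Big).$$

Suppose $i\le m$ and $\hat k^{-i}<i$. Then (8) holds for our fixed $\theta$. Apply Lemma 2 in the order $m,m-1,\dots,1$, with $x=-\beta_\theta$, using (10). The conditional expectation of the false-exclusion sum is at most
$$1+\frac3\theta\Big(1+\beta_\theta+\sum_{l\le m}c_l\Big).$$

Add the two bounds, average over the covariates, and use $2\le1/\theta$:
$$\mathbb ER(\hat B)\le\frac{7+3\beta_\theta}{N\theta}+6\theta v\,\mu(|\eta-p|<2\theta v).$$
Choosing $\theta\in\Theta$ with $t/(4v)\le\theta\le t/(2v)$ gives (5). For (6), take $t=b$ and use $R(A)\ge b\,\mu(A\triangle G)$. ∎

### The minimax rate

Fix $\mu$ and $s$, both of which may be known to the estimator. Let $0<b\le\min(p/2,1-p)$. For $0\le\gamma<\infty$, let $\mathcal P(b,\gamma)$ consist of all $\eta$ that satisfy (SC) and the Tsybakov condition
$$\mu(|\eta-p|<u)\le(u/b)^\gamma\qquad(0<u\le b).$$
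Let $\mathcal P(b,\infty)$ consist of all $\eta$ that satisfy (SC) and (M$_b$). Define
$$n_*=\frac{nb^2}v,\qquad\kappa=\frac{1+\gamma}{2+\gamma},\qquad\varepsilon=b\,n_*^{-\kappa},\qquad L=1+\log_+\frac\varepsilon\alpha,$$
with $\kappa=1$ when $\gamma=\infty$.

**Theorem 5.** If $L\le n_*$, then
$$\frac{\varepsilon L^\kappa}{600}\ \le\ \inf_{\tilde A}\sup_{\mathcal P(b,\gamma)}\mathbb ER(\tilde A)\ \le\ \sup_{\mathcal P(b,\gamma)}\mathbb ER(\hat B)\ \le\ 103\,\varepsilon L^\kappa .$$
The infimum is over all possibly randomised set estimators that are $\alpha$-valid on $\mathcal P(b,\gamma)$. For $\gamma=\infty$, the same inequalities hold for $\mathbb E\mu(\,\cdot\,\triangle G)$, with $L/n_*$ in place of $\varepsilon L^\kappa$.

Thus finite-sample control costs only a constant factor when $\alpha$ is at least the unconstrained rate $\varepsilon$. Below that level, it costs a factor of order $(1+\log(\varepsilon/\alpha))^\kappa$. Rule B uses neither $b$ nor $\gamma$, and pays no logarithmic factor for adapting to them.

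*Proof.* Put $t=b(L/n_*)^{1-\kappa}$, so that $t\le b\le2v$.

**Upper bound.** We have $v/(nt)=\varepsilon L^{\kappa-1}\le\varepsilon$ and $t\,\mu(|\eta-p|<t)\le\varepsilon L^\kappa$. So (5) gives
$$\mathbb ER(\hat B)\le\varepsilon L^{\kappa-1}\big(28+24\log20+24\log_+(\varepsilon/\alpha)\big)+3\varepsilon L^\kappa\le103\,\varepsilon L^\kappa .$$
For $\gamma=\infty$, divide by $b$ to obtain the volume bound.

**Lower bound.** Put $\delta=1/150$ and $w=\delta(L/n_*)^{2\kappa-1}\le\delta$. Then
$$tw=\delta\varepsilon L^\kappa,\qquad nwt^2/v=\delta L .$$
Let $I$ be the set where $s$ lies between its $\frac14$ and $\frac14+w$ quantiles, so that $\mu(I)=w$. Define $\eta_\pm$ to equal $p+b$ at scores below $I$, $p\pm t$ on $I$, and $p-b$ at scores above $I$.

Both functions lie in $\mathcal P(b,\gamma)$. For finite $\gamma$ this is because $w\le(t/b)^\gamma$. For $\gamma=\infty$ it is because $t=b$.

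Bounding the Bernoulli Kullback–Leibler divergence by the $\chi^2$ divergence gives
$$\mathrm{KL}(P_+^n\,\|\,P_-^n)\le\frac{4nwt^2}{(p-t)(1-p+t)}\le8\delta L .$$
Let $z=\max\{1,\log(tw/(4\alpha))\}$. Since $tw\ge\delta\varepsilon$, we have $L\le1+z+\log600\le8.4z$. The divergence is therefore at most $z/2$.

Let $\tilde A$ be $\alpha$-valid, and put $a_\pm=\mathbb E_\pm\mu(\tilde A\cap I)/w$. Viewing $\mu(\tilde A\cap I)/w$ as a randomised test, data processing bounds the Bernoulli divergence by $\mathrm{kl}(a_+,a_-)\le z/2$. There are two cases.

- If $z=1$, Pinsker's inequality gives $a_+-a_-\le\frac12$.
- If $z>1$, validity at $\eta_-$ gives $a_-\le\alpha/(tw)=e^{-z}/4$. Since $\mathrm{kl}(a_+,a_-)\ge a_+\log(1/a_-)-\log2$, we obtain
$$a_+\le\frac{z/2+\log2}{z+\log4}=\frac12 .$$

In both cases $\max(a_-,1-a_+)\ge\frac14$. Under one of the two distributions, the expected misclassified mass in $I$ is therefore at least $w/4$. Its expected total risk is then at least $tw/4=\varepsilon L^\kappa/600$. For $\gamma=\infty$, we have $w/4=L/(600n_*)$, which is the volume bound. ∎

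The two rules can be combined. The result stays valid when the working model is wrong, and keeps the fast rate when it is right.

**Corollary 6.** The set $\hat A\cap\hat B$ is $\alpha$-valid if either $U\in\mathcal C$ or (SC) holds. Suppose that $\mathcal C$ has VC dimension $V$, that (SC) and (M$_b$) hold with $b\le2v$, and that
$$N\alpha\ge p+\frac{(V+1)\log(N+1)}{8b}.$$
Then $\mathbb E\mu((\hat A\cap\hat B)\triangle G)$ is at most the right side of (6) plus $1/N$.

*Proof.* The risk $R_1$ is monotone under inclusion, so validity follows from Theorems 1 and 4.

If $\hat A$ does not contain $\{s\le\lambda^*\}$, then $Q_k>h$ for some $k$ such that the first $k$ points are all safe. On safe points, $p-Y$ has conditional mean at most $-b$. The argument for (3) and a union bound show that this event has probability at most $(N+1)^Ve^{-8bh}\le1/N$. Outside it, intersecting with $\hat A$ cannot increase the volume error of $\hat B$. ∎

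**Scope.** As in [1], risk is controlled in expectation over the calibration sample. The constants in Theorem 5 are not optimised, and we do not claim that the rates in Theorem 2 are optimal. We do not address the adaptive design of [1, Section 4], which can still be used to train $\pi$.
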